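# A mass threshold for scalar wave reflection from Schwarzschild black holes in f(R) gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the reflection of scalar and tensor waves by a Schwarzschild black hole in $f(R)$ gravity. Earlier numerical work indicated that short scalar waves are reflected more strongly. We prove that this holds when the scalar mode is light and is reversed when it is heavy. In units of the horizon radius, the change occurs at a mass $\mu$ with $\mu^2\asymp\omega^{3/2}+\ell^{2/3}\omega^{4/3}$. The constants are uniform in the multipole $\ell$ and the frequency $\omega$ outside a bounded set. Beyond this threshold the scalar waves can be reflected exponentially less than the tensor waves. We also obtain the high-frequency reflection coefficient, with an error bound that is uniform in the mass.

## 1. Introduction

Metric $f(R)$ gravity has a massive scalar mode in addition to the two tensor modes of General Relativity. On a Schwarzschild background each mode is scattered by a one-dimensional potential barrier [1,2]. Sibandze, Goswami, Maharaj, Nzioki and Dunsby [1] solved the scalar problem numerically for $\ell=2$ and three small masses. They concluded that at short wavelengths, and for frequencies well above the mass, scalar waves are reflected more than tensor waves. The scalar potential is the larger one everywhere, but an ordering of potentials does not imply an ordering of reflection coefficients.

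Absorption of massive scalar waves has been studied at low frequency, by Regge poles and numerically [3–5]. General bounds for massless fields are given in [6]. At high frequency, Masaood [7] proved exponential bounds on the massless scalar reflection amplitude. The closest work is that of Chakravarty and Jain [8]. They find that massless scalar and tensor amplitudes both have modulus $2e^{-2\pi\omega}$ at fixed $\ell$, compute corrections, and also treat fixed impact parameter. Their matching calculation is checked numerically but has no remainder bound.

In this paper we determine how the comparison depends on the mass. Scalar waves are reflected more when $\mu^2$ is below a small multiple of $\omega^{3/2}+\ell^{2/3}\omega^{4/3}$, and less when it is above a large multiple. At fixed $\ell$ the reversal occurs at $\mu/\omega\asymp\omega^{-1/4}$, inside the regime $\mu\ll\omega$ considered in [1]. The precise statement is the Theorem in Section 6.

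The continuation to $r=0$ comes from the monodromy method [9,10], which is also used in [8]. The massless first-order coefficients in Section 5 were found, in the setting of highly damped quasinormal modes, in [11,12]. We also use a series of Leaver's type [13] and Olver's form of the Liouville–Green method [14].

We set the horizon radius $2m$ equal to $1$. The notation $\lesssim$ and $\asymp$ refers to absolute constants unless stated otherwise.

## 2. Perturbations of the Schwarzschild black hole

Assume $f(0)=0$ and $U^2=f'(0)/3f''(0)>0$. Both kinds of perturbation obey [1,2]
$$
\frac{d^2\psi}{dr_*^2}+(\omega^2-V)\psi=0,\qquad V=\Big(1-\frac1r\Big)\Big(\frac{\lambda}{r^2}+\frac{1-s^2}{r^3}+\mu^2\Big),
$$
where $r_*=r+\ln(r-1)$, $\lambda=\ell(\ell+1)$ and $\ell\ge2$. Tensor waves have $s=2$ and $\mu=0$. Scalar waves have $s=0$ and $\mu=2mU$. In the variables of [1], $\omega=2\kappa$ and $\mu=2u$. We include the limit $\mu=0$ and assume $k=\sqrt{\omega^2-\mu^2}>0$.

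The reflected and transmitted fractions of the flux satisfy $\mathbf R+\mathbf T=1$, and they are the same for incidence from either side. We work with
$$
F=(e^{4\pi\omega}-1)\frac{\mathbf R}{\mathbf T},\qquad\text{so that}\qquad \mathbf R=\frac{F}{e^{4\pi\omega}-1+F}. \tag{1}
$$
Subscripts $S$ and $T$ denote scalar and tensor waves. At equal $\omega$, we have $\mathbf R_S>\mathbf R_T$ exactly when $F_S>F_T$.

## 3. Jost functions at the singularity

Put $\rho=-r$ and $Y=\psi/\rho$. Then
$$
(pY')'=qY,\qquad p=\rho(1+\rho),\qquad q=\lambda+\frac{s^2}{\rho}+\frac{P_0}{1+\rho},\qquad P_0=\rho^2(\mu^2-k^2\rho). \tag{2}
$$
In the upper half-plane let $S_0=\int_0^\rho(P_0/\rho)^{1/2}\,d\rho/(1+\rho)$, on the branch with $S_0'\to-ik$ at infinity. The Jost solution is defined by $v\sim(\rho P_0)^{-1/4}e^{-S_0}$ at infinity, and the regular solution by $y=\rho^s(1+O(\rho))$. The Jost function is
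$$
b_s=p\,(y'v-yv').
$$
Near $\rho=0$ we have $v\approx-b_0\ln\rho$ for $s=0$ and $v\approx b_2/4\rho^2$ for $s=2$.

**Proposition 1.** *With $E=\pi(\omega-k)^2/k$,*
$$
F_S=1-e^{-E}+\pi|b_0|^2,\qquad F_T=\frac{\pi}{576}\big[\lambda^2(\lambda-2)^2+36\omega^2\big]|b_2|^2 .
$$

*Proof.* The flux $J=p\,\mathrm{Im}(\bar vv')$ is constant on each real interval between singular points.

On $\rho>0$ we have $J=e^{-E}$, because $\int_0^{\mu^2/k^2}S_0'\,d\rho=E/2$. In particular $v$ is not a multiple of $y$, so $b_s\neq0$. At infinity $v\propto e^{ik\rho}\rho^{-1-i\eta}$, with $\eta=k+\mu^2/2k$. Since $E=2\pi(\eta-\omega)$, it follows that $J=e^{2\pi\omega}$ on $\rho<-1$.

Just outside the horizon write $v\approx A_+|1+\rho|^{i\omega}+A_-|1+\rho|^{-i\omega}$. The solution $\bar v$ describes incidence from the horizon, so
$$
\omega(|A_-|^2-|A_+|^2)=e^{2\pi\omega},\qquad \mathbf R/\mathbf T=\omega|A_+|^2e^{-2\pi\omega}.
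$$
Continuation above $\rho=-1$ multiplies $A_\pm$ by $e^{\pm\pi\omega}$. Hence on $-1<\rho<0$,
$$
J=\omega\big(|A_-|^2e^{-2\pi\omega}-|A_+|^2e^{2\pi\omega}\big)=1-F .
$$

It remains to cross $\rho=0$ from right to left, which adds $i\pi$ to $\ln\rho$. For $s=0$ this changes $J$ by $-\pi|b_0|^2$. For $s=2$ the Frobenius recursion gives the singular solution
$$
\rho^{-2}-\frac{\lambda-2}{3\rho}+\frac{\lambda(\lambda-2)}{12}-\frac{\lambda^2(\lambda-2)}{36}\rho-\gamma_0\,y\ln\rho+\cdots,\qquad \gamma_0=\frac{\lambda^2(\lambda-2)^2+36\omega^2}{144}.
$$
Its Wronskian with $y$ is $4$, so $J$ changes by $-4\pi\gamma_0|b_2/4|^2$. Equating $1-F$ with $e^{-E}$ plus the change gives both formulas. ∎

## 4. The massless limit

Put
$$
d_1=\lambda^2+6\lambda+4,\qquad d_2=\lambda^3+10\lambda^2+12\lambda,\qquad d_3=18\lambda+24 .
$$

**Proposition 2.** *For $\mu=0$ and all $\omega>0$, we have $F_T\le\theta F_S$, where*
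$$
\theta=\big[\lambda^2(\lambda-2)^2+36\omega^2\big]\max\Big\{\frac{25}{81(d_1^2+4\omega^2)},\ \frac{5(\lambda+4)}{9(d_1d_2+2d_3\omega^2)},\ \frac{(\lambda+4)^2}{d_2^2+d_3^2\omega^2}\Big\}.
$$
*In particular, $\mathbf R_S>\mathbf R_T$ for $\omega\le0.3(\lambda+2)^2$.*

*Proof.* Replace $\omega^2$ by $-\nu^2$, with $\mathrm{Re}\,\nu\ge0$. With $\xi=\rho/(1+\rho)$, write
$$
y=\rho^{-1}e^{-\nu(\rho-\ln(1+\rho))}\sum_{n\ge s}a_n^{(s)}\xi^{n+1},\qquad a^{(s)}_s=1 .
$$
Setting $\sigma_n=(n+1)^2-s^2$, equation (2) becomes
$$
\sigma_na_{n+1}=(\sigma_n+n^2+\lambda)a_n-n(n-2\nu)a_{n-1}.
$$
Define
$$
D^{(0)}_n=n!^2a_n^{(0)},\qquad D_n^{(2)}=Q\,a_n^{(2)}\prod_{j=3}^n(j^2-4),\qquad Q=\lambda(\lambda-2)+6\nu .
$$
For either $s$ let $X_n=\sigma_nD_n$ and $Z_n=D_{n+1}-X_n$. Then
$$
D_n=X_{n-1}+Z_{n-1},\qquad Z_n=\lambda D_n+\hat Z_n,\qquad \hat Z_n=n^2Z_{n-1}+2\nu nX_{n-1}. \tag{3}
$$

Take $\nu=i\omega$ and $\gamma=2\omega n$. Consider the vector $e=(|X|^2,\ \mathrm{Re}\,Z\bar X,\ \mathrm{Im}\,Z\bar X,\ |Z|^2)$. In terms of its value at level $n-1$,
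$$
\begin{aligned}
|D_n|^2&=e_1+2e_2+e_4,\\
\hat Z_n\bar D_n&=n^2(e_2+e_4)+\gamma e_3+i\,[n^2e_3+\gamma(e_1+e_2)],\\
|\hat Z_n|^2&=\gamma^2e_1+2n^2\gamma e_3+n^4e_4 .
\end{aligned}
$$
Each step therefore multiplies $e$ by a matrix with nonnegative entries. These entries are nondecreasing in $\sigma_n$, so they are no larger for $s=2$ than for $s=0$.

At level $2$,
$$
(X_2,Z_2)^{(0)}=\big(9(d_1+2\nu),\ d_2+d_3\nu\big),\qquad (X_2,Z_2)^{(2)}=\big(5Q,\ (\lambda+4)Q\big).
$$
Thus $0\le e^{(2)}\le\theta e^{(0)}$ componentwise at level $2$, and by induction at every later level. The ratio $H_n=D_n^{(2)}/D_n^{(0)}$ satisfies $|H_n(\pm i\omega)|^2\le\theta(\omega)$ for $n\ge3$.

To pass to the limit, put $x_n=Z_n/X_n=a_{n+1}/a_n-1$. By (3),
$$
\sigma_nx_n=\lambda+\frac{n^2x_{n-1}+2\nu n}{1+x_{n-1}} .
$$
For $0\le\arg\nu\le\pi/2$ this recursion preserves the sector $0\le\arg x\le\arg\nu$. By this and conjugation, $D_n^{(0)}\neq0$ on $\mathrm{Re}\,\nu\ge0$. The rational function $H_n$ is therefore bounded there, and $\ln|H_n|$ is at most the Poisson integral of $\frac12\ln\theta$.

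For $0<\nu\le1$ and $n\geq2$ the recursion is increasing in $x_{n-1}$. Since $x_2^{(0)}\le(\lambda+4)/9<x_2^{(2)}$, the ratio $a_n^{(2)}/a_n^{(0)}$ increases with $n$. Letting $\xi\to1$ in the two positive series identifies its limit as $\lim_{\rho\to\infty}y^{(2)}/y^{(0)}=b_2/b_0$. Also
$$
H_n=\frac{Q}{24}\,\frac{(n+1)(n+2)}{n(n-1)}\,\frac{a_n^{(2)}}{a_n^{(0)}} .
$$
The Jost functions are analytic in $\mathrm{Re}\,\nu>0$ and continuous up to the boundary for $\nu\ne0$. By Vitali's theorem $H_n\to Qb_2/24b_0$ in the open half-plane, and the Poisson bound persists. Letting $\nu\to-i\omega$ and using Proposition 1 gives $F_T/F_S\le\theta$.

The second and third ratios in $\theta$ are below $1$ for $\lambda\ge6$, as one sees by comparing the coefficients of $1$ and $\omega^2$. The first is below $1$ when $576\omega^2<81d_1^2-25\lambda^2(\lambda-2)^2$. The right side exceeds $56(\lambda+2)^4$, which gives the stated range. ∎

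## 5. Solution of the Volterra equation

Let $\mathcal C$ be the ray $\arg\rho=\pi/4$, and let $L=\ell+\frac12$. For either $P=P_0$ or $P=L^2(1+\rho)+P_0$, put
$$
S=\int_0^\rho\frac{(P/\rho)^{1/2}}{1+\rho}\,d\rho,\qquad g=(\rho P)^{-1/4},\qquad \chi=g^2\Big(q-\frac{P}{1+\rho}\Big)-g(pg')' .
$$
The function $ge^{-S}h$ solves (2) when, with $\Delta S=S(\tilde\rho)-S(\rho)$,
$$
h(\rho)=1+\frac12\int_\rho^\infty(1-e^{-2\Delta S})\chi h\,d\tilde\rho,\qquad \frac{h'}{S'}=-\int_\rho^\infty e^{-2\Delta S}\chi h\,d\tilde\rho . \tag{4}
$$
On $\mathcal C$ the monomials of $P$ have arguments in $[-\pi/4,\pi/2]$. Hence $|P|$ is comparable to the sum of their moduli, and $-\pi/4\le\arg(S'd\rho)\le3\pi/8$. In particular $d\,\mathrm{Re}\,S\asymp|dS|$. Iterating (4) gives [14, Ch. 6]
$$
|h-1|,\ |h'/S'|\le\exp\Big(\int_\rho^\infty|\chi\,d\tilde\rho|\Big)-1 . \tag{5}
$$

### 5.1 Small and moderate multipoles

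Take $P=P_0$ and rescale $\rho=\delta x$. Equation (2) becomes
$$
\big(x(1+\delta x)Y'\big)'=\Big[\Lambda+\frac{s^2}{x}+\frac{x^2(\alpha-\beta x)}{1+\delta x}\Big]Y,\qquad \Lambda=\lambda\delta,\quad\alpha=\mu^2\delta^3,\quad\beta=k^2\delta^4 . \tag{6}
$$
Its Jost function is $B_s(\delta,\Lambda,\alpha,\beta)=\delta^{-s}b_s$, and it is also defined at $\delta=0$. Proposition 1 reads
$$
F_S=1-e^{-E}+\pi|B_0|^2,\qquad E=\frac{\pi\alpha^2}{\sqrt\beta\,(\sqrt\beta+\sqrt{\beta+\alpha\delta})^2},
$$
and, for $\alpha=0$ and $\beta=1$,
$$
F_T=\frac{\pi}{576}\big[\Lambda^2(\Lambda-2\delta)^2+36\big]|B_2|^2 .
$$

We need the Mellin transform of $I_jK_j$, which follows from [15, 6.576.5] and Gauss's summation formula:
$$
M_j(a)=\int_0^\infty t^{a-1}I_j(t)K_j(t)\,dt=\frac{\Gamma(\frac a2)\Gamma(j+\frac a2)\Gamma(\frac{1-a}2)}{4\sqrt\pi\,\Gamma(1+j-\frac a2)},\qquad 0<a<1 .
$$
By analytic continuation it holds for $1<a<3$ with $I_jK_j-1/2t$ in place of $I_jK_j$. Define the positive constants
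$$
A=2^{-3/2}M_0(\tfrac12)\approx1.939,\qquad c_1=-M_0(\tfrac32)\approx0.286,\qquad c_2=6(\tfrac32)^{2/3}M_0(\tfrac83)\approx1.45 .
$$

**Proposition 3.** *Let $\delta,\alpha,\beta\in[0,1]$ with $\alpha+\beta\ge\frac12$, and let $\Lambda\ge0$ range over a bounded interval.*

*(a) $B_s$, $\partial_\delta B_s$ and $\partial_\Lambda B_s$ are continuous on this compact set.*

*(b) For $\beta=1-\alpha\delta$ and $(\delta,\Lambda,\alpha)\to0$,*
$$
\ln\frac{F_S}4=\sqrt2A\Big(\Lambda+\frac\delta3\Big)+c_1\alpha+o(\delta+\Lambda+\alpha),\qquad \ln\frac{F_T}4=\frac{\sqrt2A}{3}(\Lambda-\delta)+o(\delta+\Lambda).
$$

*(c) As $\beta\to0$, $\ \pi|B_0(0,0,1,\beta)|^2=3-c_2\beta+o(\beta)$.*

*(d) For $\delta=\alpha=0$, $\beta=1$ and every $\Lambda>0$, we have $4<F_T<F_S$.*

*Proof.* **Regularity.** In this proof constants may depend on the bound for $\Lambda$. On $\mathcal C$ with $|x|\ge1$, the function $\chi$ is affine in $(\delta,\Lambda)$, and
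$$
|\chi|\lesssim(\delta+\Lambda+|x|^{-1})|x|^{-3/2},\qquad |S_0'|\gtrsim|x|^{1/2}/|1+\delta x| .
$$
Let $\tau=\mathrm{Re}\,\Delta S$. Each derivative of $\chi$ used below is $O(|x|^{-3/2})$. The derivatives of the exponential in (4) are controlled as follows.

- For $\delta$, we have $|\partial_\delta\Delta S|\lesssim\tau|\tilde x|/|1+\delta\tilde x|$. Hence $|\chi\,\partial_\delta\Delta S\,d\tilde x|\,e^{-2\tau}\lesssim|\tilde x|^{-1}\tau e^{-2\tau}d\tau$.
- For $\alpha$ or $\beta$, with $\beta$ bounded below, we have $|\partial\Delta S|\lesssim\tau$.
- For $\beta$, at $\delta=\Lambda=0$ and $\alpha=1$, we have $|\partial_\beta\Delta S|\lesssim\tau|\tilde x|$ and $|\chi|\lesssim|\tilde x|^{-5/2}$.

In each case the differentiated kernels have uniformly bounded integrals that tend to zero as $|x|\to\infty$. The iteration series can therefore be differentiated termwise. The derivatives of $h$ and $h'/S_0'$ vanish at infinity, and they are continuous in the parameters by dominated convergence.

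Evaluating the Wronskian at $|x|=1$ proves (a). It also shows that $B_s$ is $C^1$ where $\beta>0$, and that $B_0(0,0,1,\beta)$ is $C^1$ up to $\beta=0$.

**Base points.** Put $G=yv/B_s$. At $(0,0,0,1)$,
$$
S_0=-ix^2/2,\qquad |v|=\pi^{-1/2}|K_{s/2}(S_0)|,\qquad G=\tfrac12I_{s/2}K_{s/2},
$$
which gives $F_S=F_T=4$. At $(0,0,1,0)$ with $s=0$,
$$
S_0=\tfrac23x^{3/2},\qquad v=(4/3\pi)^{1/2}K_0(S_0),\qquad G=\tfrac23I_0K_0,
$$
which gives $\pi|B_0|^2=3$.

**First derivatives.** Let $\delta=0$, let $t$ be $\Lambda$, $\alpha$ or $\beta$, and let $q$ denote the bracket in (6). Green's identity gives
$$
\partial_t\ln B_s=\int_0^xG\,\partial_tq\,d\tilde x+\varphi-xG\varphi',\qquad \varphi=\partial_t\ln v=-\partial_tS_0-\tfrac12\partial_t\ln S_0'+\partial_t\ln h .
$$
At the two base points $2xGS_0'=1+O(S_0^{-2})$. The terms in $\partial_t\ln S_0'$ therefore cancel as $x\to\infty$, leaving
$$
\partial_t\ln B_s=\int_{\mathcal C}(G\,\partial_tq-\partial_tS_0')\,dx . \tag{7}
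$$
For $t=\Lambda$ only boundedness of $xGS_0'$ is needed, so (7) holds at $(0,\Lambda,0,1)$ as well.

At the first base point, (7) gives
$$
\partial_\Lambda\ln B_s=e^{i\pi/4}2^{-3/2}M_{s/2}(\tfrac12),\qquad \partial_\alpha\ln B_0=e^{3\pi i/4}2^{-1/2}M_0(\tfrac32),
$$
where $M_1(\frac12)=M_0(\frac12)/3$. At the second it gives $\partial_\beta\ln B_0=-(\frac32)^{2/3}M_0(\frac83)$, which proves (c).

For the $\delta$-derivative at the first base point, substitution shows that
$$
\partial_\delta v+\tfrac13x(xv'+v)-\tfrac13(1-s^2)\,\partial_\Lambda v
$$
solves (6). It is $o(v)$ at infinity, because the first two terms are $\mp(ix^3/3)v+o(v)$. Hence it vanishes. Its leading term at $x=0$ gives $\partial_\delta B_s=\frac13(1-s^2)\partial_\Lambda B_s$. Since $E=O(\alpha^2)$, (b) follows.

**Proof of (d).** With $x=e^{i\pi/4}w$, equation (6) becomes $(\mathcal H_s+e^{i\pi/4}\Lambda)Y=0$, where
$$
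\mathcal H_s=-\partial_w w\,\partial_w+s^2/w+w^3
$$
is a positive operator on $L^2(0,\infty)$. By (7) and Mercer's theorem, $\partial_\Lambda\ln B_s$ is $e^{i\pi/4}$ times the trace of its resolvent. In terms of its eigenvalues $\zeta_n$,
$$
\Big|\frac{B_s(\Lambda)}{B_s(0)}\Big|^2=\prod_n\Big(1+\frac{\sqrt2\Lambda}{\zeta_n}+\frac{\Lambda^2}{\zeta_n^2}\Big).
$$
Here $\sum_n\zeta_n^{-1}$ equals $A$ for $s=0$ and $A/3$ for $s=2$. Thus $F_T>4$, and
$$
F_S/4\ge1+\sqrt2A\Lambda+A^2\Lambda^2\geq1+2.7\Lambda+3.7\Lambda^2,\qquad F_T/4\le(1+\Lambda^4/36)\,e^{0.915\Lambda}.
$$
The last function is convex. It is below $2.6$ at $\Lambda=1$ and below $9.1$ at $\Lambda=2$. It is therefore at most $1+1.6\Lambda$ on $[0,1]$ and at most $1+4.05\Lambda$ on $[1,2]$. This proves (d) for $\Lambda\le2$.

For $\Lambda\ge2$, let $\ell\to\infty$ with $\omega=\lambda^2/\Lambda^2$ in Proposition 2. The three ratios in $\theta$ tend to
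$$
\frac{25(\Lambda^4+36)}{81(\Lambda^4+4)},\qquad \frac59,\qquad \frac{\Lambda^4+36}{\Lambda^4+324},
$$
all of which are below $1$. Part (a) completes the proof. ∎

### 5.2 Large multipoles

**Proposition 4.** *There are absolute constants $c_3,C_3>0$ such that the following hold whenever $L$ and $L^4/\omega$ are sufficiently large.*

*(a) $F_S\ge F_S|_{\mu=0}$ if $\mu^2\le c_3\min(L^{2/3}\omega^{4/3},\omega^2)$. If $27\omega^2<4L^2$, this holds for every $\mu<\omega$.*

*(b) If $\omega\ge L$ and $\mu\ge\omega^{3/4}$, then*
$$
\ln F_T\ge c_3L^{4/3}\omega^{-1/3}-C_3,\qquad \ln F_S\le C_3(1+L^{3/2}\mu^{-1/2}).
$$

*Proof.* Take $P=L^2(1+\rho)+P_0$, and let $\mathcal N_s$ be the Wronskian of $y$ with $ge^{-S}h$. Comparison of the normalisations at infinity gives
$$
|b_s|=|\mathcal N_s|e^{\Sigma},\qquad \Sigma=\mathrm{Re}\int_{\mathcal C}(S'-S_0')\,d\rho .
$$

**Step 1: $|\mathcal N_s|\asymp L^{-2s}$ when $\mu^2/L^6$ is small.** We have $\chi=g^2[s^2/\rho-\frac14-(pg')'/g]$. For $|\rho|\le1$ this gives $|\chi|\lesssim L^{-1}|\rho|^{-3/2}$.

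For $|\rho|\ge1$ put $W=(\mu^2|\rho|+k^2|\rho|^2)/L^2$. Since $(\rho^2(\rho^{-1/2})')'=-\frac14\rho^{-1/2}$, the constant in the bracket cancels, and
$$
|\chi|\lesssim\frac{1}{L|\rho|(1+W)^{1/2}}\Big(\frac1{|\rho|}+\frac W{1+W}\Big).
$$
Using $W\le|\rho|\,dW/d|\rho|$, the integral of $|\chi|$ over $|\rho|\ge x_0/L^2$ is $O(x_0^{-1/2}+L^{-1})$.

Now put $x=L^2\rho$. On $|x|\le x_0$, equation (2) tends to $(xY')'=(1+s^2/x)Y$ as $L^{-2}$, $\omega^2/L^8$ and $\mu^2/L^6$ tend to zero. The solution $L^{2s}y$ then tends to a fixed multiple of $I_{2s}(2\sqrt x)$. By (5), at $|x|=x_0$ the function $ge^{-S}h$ and its derivative agree with those of $x^{-1/4}e^{-2\sqrt x}$, up to relative error $O(x_0^{-1/2})+o(1)$. Fix $x_0$ large and evaluate the Wronskian there. This proves the claim.

**Step 2: small masses.** Put
$$
\rho_c=\max\{(L/\omega)^{2/3},L/\omega\},\qquad r_0=\epsilon L^2/\rho_c^2=\epsilon\min(L^{2/3}\omega^{4/3},\omega^2),
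$$
with $\epsilon$ a small absolute constant. At fixed $\omega$,
$$
P=P|_{\mu=0}+\mu^2\rho^2(1+\rho).
$$
For complex $|\mu^2|\le r_0$ the second term is $O(\epsilon)$ times the first on $\mathcal C$, and $r_0/L^6$ is small. Step 1 therefore holds throughout this disc. The function $\ln|\mathcal N_0|$ is bounded and harmonic there, so its derivative is $O(1/r_0)$ for $|\mu^2|\le r_0/2$.

For real $\mu$, the cubic $P$ has one positive zero $\rho_t$. It has no zero with $0<\arg\rho\le\pi/4$, since its monomials lie in an open half-plane there. Rotating $\mathcal C$ to the positive axis gives
$$
\Sigma=\int_0^{\rho_t}S'd\rho-\frac E2,\qquad \frac{\partial\Sigma}{\partial\mu^2}=\frac12\int_0^{\rho_t}\frac{\rho^{3/2}}{P^{1/2}}\,d\rho-\frac{\pi\mu^2}{4k^3}. \tag{8}
$$
Let $\Omega=L(\rho_c/(1+\rho_c))^{1/2}\asymp\min(L^{4/3}\omega^{-1/3},L)$, which is large. If $0\le\mu^2\le r_0$, then $0<P\le2L^2(1+\rho)$ on $[0,\rho_c]$. The first term of the derivative is therefore $\gtrsim\Omega\rho_c^2/L^2$, while the second is $O(\epsilon\,\Omega\rho_c^2/L^2)$. For fixed small $\epsilon$,
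$$
\partial\Sigma/\partial\mu^2\gtrsim\Omega/r_0 . \tag{9}
$$
This dominates the derivative of $\ln|\mathcal N_0|$, so $|b_0|$ increases on $0\le\mu^2\le r_0/2$. Since $F_S\ge\pi|b_0|^2$, with equality at $\mu=0$, the first claim of (a) follows.

**Step 3: frequencies with $27\omega^2<4L^2$.** Here $P(-\frac32)<0<P(-1)$, so $P$ has two further zeros $-r_2<-r_1<-1$. In
$$
\frac{\partial\Sigma}{\partial\mu^2}=\frac12\,\mathrm{Re}\int_{\mathcal C}\rho^{3/2}(P^{-1/2}-P_0^{-1/2})\,d\rho
$$
the integrand is analytic in the upper half-plane and is $O(\rho^{-2})$ at infinity. Rotate $\mathcal C$ to the negative axis. The only real contribution comes from between the two zeros, where $P^{1/2}=i|P|^{1/2}$. It equals
$$
\frac12\int_{r_1}^{r_2}r^{3/2}|P(-r)|^{-1/2}dr>0 .
$$
With (9), this gives $\Sigma(\mu^2)-\Sigma(0)\gtrsim\Omega$ for all $\mu^2\geq r_0/2$. Step 1 applies because $\mu<\omega<L$, and it completes (a).

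**Step 4: proof of (b).** For $\mu=0$ and $\omega\ge L$, restricting the first integral in (8) to $\rho\le\rho_c/2$ gives $\Sigma\gtrsim L^{4/3}\omega^{-1/3}$. Step 1 and Proposition 1 give $F_T\gtrsim e^{2\Sigma}$, which is the first bound.

For the second, on $\mathcal C$ we have
$$
|S'-S_0'|\lesssim L^2|\rho|^{-1/2}(L^2+\mu^2|\rho|^2)^{-1/2},
$$
so $\Sigma\lesssim L^{3/2}\mu^{-1/2}$. If $\mu^2/L^6$ is small, Step 1 finishes the proof. Otherwise take $\delta=\mu^{-2/3}$ in (6). Then $\alpha=1$, $\beta\le1$ and $\Lambda$ is bounded, so $F_S$ is bounded by Proposition 3(a). ∎

## 6. Scalar versus tensor reflection: results and discussion

Define the threshold scale and the crossover function by
$$
\mathfrak m=\omega^{3/2}+\lambda^{1/3}\omega^{4/3},\qquad \Phi(z)=1-e^{-\pi z^2/4}+\pi|B_0(0,0,z,1)|^2 .
$$
Thus $\Phi$ is determined by the parameter-free family $(xY')'=(zx^2-x^3)Y$.

**Theorem.** *There are absolute constants $c,C,N>0$ such that the following hold for all $\ell\ge2$ and $0\le\mu<\omega$.*

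*(i) Suppose $\omega+\ell\ge N$. If $\mu^2\le c\,\mathfrak m$, or if $27\omega^2<(2\ell+1)^2$, then $\mathbf R_S>\mathbf R_T$.*

*(ii) If $\mu^2\ge C\,\mathfrak m$, then $\mathbf R_S<\mathbf R_T$, and*
$$
\mathbf R_S/\mathbf R_T\le C\exp(-c\,\lambda^{2/3}\omega^{-1/3}).
$$

*(iii) If $\lambda\le\sqrt\omega$, then uniformly in $\mu$,*
$$
\mathbf R_S=e^{-4\pi\omega}\big[\Phi(\mu^2/k^{3/2})+O(\lambda/\sqrt\omega)\big],\qquad \mathbf R_T=e^{-4\pi\omega}\big[4+O(\lambda/\sqrt\omega)\big].
$$
*Moreover,*
$$
\Phi(z)=4+4c_1z+o(z)\quad(z\to0),\qquad \Phi(z)=4-c_2z^{-4/3}+o(z^{-4/3})\quad(z\to\infty).
$$

*Proof.* Put $\Lambda=\lambda/\sqrt\omega$, so that $\mathfrak m=\omega^{3/2}(1+\Lambda^{1/3})$. We first fix a large absolute constant $\Lambda_*$, and then choose $c$, $C$ and $N$.

**(i)** Suppose $\Lambda\ge\Lambda_*$. Then $L^4/\omega$ is large. So is $L$, because either $\omega\ge1$ or $\ell\ge N-1$. If $27\omega^2\ge4L^2$, then $\min(L^{2/3}\omega^{4/3},\omega^2)\gtrsim\mathfrak m$. Under either hypothesis, Propositions 4(a) and 2 therefore give $F_S\ge F_S|_{\mu=0}>F_T$.

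Suppose $\Lambda\le\Lambda_*$. For large $N$ the frequency is large and $27\omega^2>4L^2$, so $\mu^2\le c\,\mathfrak m$. Take $\delta=\omega^{-1/2}$ in (6). Then $\alpha\le c(1+\Lambda_*^{1/3})$ and $\beta=1-\alpha\delta$. By Proposition 3(b),
$$
\ln\frac{F_S}{F_T}=\frac{2\sqrt2A}{3}(\Lambda+\delta)+c_1\alpha+o(\delta+\Lambda+\alpha),
$$
which is positive near the origin. On the rest of the segment $\delta=\alpha=0$, $\Lambda\le\Lambda_*$, positivity follows from Proposition 3(d). By compactness it persists for small $\delta$ and $\alpha$, that is, for large $N$ and small $c$.

**(ii)** Since $\mu<\omega$, the hypothesis forces $\omega\ge C^2$ and $\omega^2\ge C^3\lambda$.

Suppose $\Lambda\le\Lambda_*$. For the tensor wave take $\delta=\omega^{-1/2}\le\Lambda/6$. Proposition 3(a), (b) and (d) give $F_T-4\gtrsim\Lambda$ once $C$ is large. For the scalar wave take $\delta=\mu^{-2/3}$. Then $\alpha=1$, $\beta\le C^{-4/3}$ and $\lambda\delta\le C^{-1/3}\Lambda$. By Proposition 3(a) and (c),
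$$
F_S\le1+\pi|B_0|^2\le4+O(C^{-1/3}\Lambda).
$$
Thus $F_S<F_T$ for large $C$. In this range the exponential bound follows by enlarging $C$.

Suppose $\Lambda\ge\Lambda_*$. We have $L^{3/2}\mu^{-1/2}\lesssim C^{-1/4}\Lambda^{2/3}$. Proposition 4(b) gives
$$
\ln F_T\ge c_3\Lambda^{2/3}-C_3,\qquad \ln F_S\le C_3+O(C^{-1/4}\Lambda^{2/3}).
$$
For large $\Lambda_*$ and $C$, it follows that $F_S/F_T\le\exp(-\frac12c_3\Lambda^{2/3})$. By (1),
$$
\frac{\mathbf R_S}{\mathbf R_T}\le\frac{F_S}{F_T}+\frac{F_S}{e^{4\pi\omega}-1}.
$$
The last term obeys the required bound because $\Lambda^{2/3}\le\omega/C^2$.

**(iii)** Choose $\delta$ so that $\alpha+\beta=1$. Then $\delta\lesssim\omega^{-1/2}$ and $\alpha/\beta^{3/4}=\mu^2/k^{3/2}$. By Proposition 3(a), replacing $(\delta,\lambda\delta)$ by $(0,0)$ changes $B_0$ by $O(\lambda\delta)$.

The factor $e^{-E}$ is also uniformly Lipschitz in $\delta$. This is clear when $\beta\ge\frac12$. When $\alpha\ge\frac12$ we have $|\partial_\delta\ln E|\lesssim(\beta+\alpha\delta)^{-1}\lesssim E^{2/3}$, and $E^{5/3}e^{-E}$ is bounded.

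At $\delta=\Lambda=0$, rescaling $x$ shows that $F_S=\Phi(\alpha/\beta^{3/4})$. Now (1) gives the formula for $\mathbf R_S$, and the same argument gives that for $\mathbf R_T$. The two expansions of $\Phi$ are Proposition 3(b) and (c), the latter with $\beta=z^{-4/3}$. ∎

We draw the following conclusions.

1. **The excess scalar reflection found in [1] holds for light scalar modes.** Part (i) proves it up to a mass of the optimal order. For large $\ell$ it also covers every mass at frequencies below the photon-sphere value $(2\ell+1)/\sqrt{27}$. In the bounded set that (i) omits, Proposition 2 and continuity prove it for sufficiently small $\mu$ at each $\omega\le0.3(\lambda+2)^2$. For $\ell=2$ this means $\kappa\le9.6$, whereas the table in [1] ends at $\kappa=0.5$.

2. **The condition $u\ll\kappa$ does not guarantee the excess.** At fixed $\ell$ the ordering reverses when $u$ exceeds a constant multiple of $\kappa^{3/4}$, although the scalar potential remains the larger one everywhere. By (iii), increasing the mass first raises the reflection and then lowers it below the massless value.

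3. **No uniform bound $\mathbf R_S\ge\text{const}\cdot\mathbf R_T$ holds.** Take $\mu=\omega/2$ and let $\omega$ be a large fixed multiple of $\ell$. By (ii), the ratio then decays exponentially in $\ell$.

We have not computed $c$, $C$ and $N$, and the Theorem does not decide the ordering for general masses when $\omega+\ell<N$. At fixed $\ell$ and high frequency, the ordering between the two thresholds is given by the sign of $\Phi-4$ wherever this is nonzero. We have shown that this function changes sign, but not that it does so only once. Both coefficients in (iii) are exponentially small, so the reversal there limits the validity of the comparison and is not itself a practical observational signal.

## References

1. D. B. Sibandze, R. Goswami, S. D. Maharaj, A. M. Nzioki and P. K. S. Dunsby, *Scalar wave scattering from Schwarzschild black holes in modified gravity*, arXiv:1611.06043.
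2. A. M. Nzioki, R. Goswami and P. K. S. Dunsby, *Vibrating black holes in f(R) gravity*, arXiv:1408.0152.
3. W. G. Unruh, *Absorption cross section of small black holes*, Phys. Rev. D 14 (1976) 3251.
4. Y. Décanini, A. Folacci and B. Raffaelli, *Resonance and absorption spectra of the Schwarzschild black hole for massive scalar perturbations: a complex angular momentum analysis*, arXiv:1108.5076.
5. C. L. Benone, E. S. de Oliveira, S. R. Dolan and L. C. B. Crispino, *Absorption of a massive scalar field by a charged black hole*, arXiv:1404.0687.
6. P. Boonserm and M. Visser, *Bounding the greybody factors for Schwarzschild black holes*, arXiv:0806.2209.
7. H. Masaood, *On the image of the scattering map for horizon-regular solutions of the linear scalar wave equation on the Schwarzschild black hole exterior*, arXiv:2607.06668.
8. J. Chakravarty and D. Jain, *Black hole reflection amplitudes via interior analytic continuation*, arXiv:2612.35647.
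9. L. Motl and A. Neitzke, *Asymptotic black hole quasinormal frequencies*, hep-th/0301173; A. Neitzke, *Greybody factors at large imaginary frequencies*, hep-th/0304080.
10. A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, *Black hole scattering from monodromy*, arXiv:1304.3781.
11. A. Maassen van den Brink, *WKB analysis of the Regge–Wheeler equation down in the frequency plane*, gr-qc/0303095.
12. S. Musiri and G. Siopsis, *Perturbative calculation of quasi-normal modes of Schwarzschild black holes*, hep-th/0308168.
13. E. W. Leaver, *An analytic representation for the quasi-normal modes of Kerr black holes*, Proc. R. Soc. Lond. A 402 (1985) 285.
14. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974).
15. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.
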